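# Neutralino dark matter from slepton coannihilation confronted by vacuum stability: a mass limit for arbitrary slepton soft terms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coannihilation with sleptons allows a bino to have the observed dark matter (DM) relic density while escaping the LHC searches. The end of this region has so far been located by numerical scans of a few flavour-diagonal models. We derive an analytic upper limit on the bino mass for arbitrary slepton mass matrices, trilinear couplings and CP phases. A single flavour invariant is shown to bound both the annihilation amplitudes and the stability of the vacuum. At leading order, with the second Higgs doublet decoupled and $\tan\beta\lesssim50$, the bino is lighter than 1.13 TeV if the vacuum is stable and 2.14 TeV if it is long-lived. These limits hold for all wino and higgsino masses outside their own coannihilation regions. For heavy winos and higgsinos, one slepton generation comes within 7% of the limit at a given value of the invariant, so flavour structure cannot appreciably extend the region. Benchmark points at larger $\tan\beta$ reach 1.17 TeV with a stable vacuum and 1.70 TeV with a long-lived one.

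## 1 Introduction

In the minimal supersymmetric standard model (MSSM) the electroweak sparticles alone can fix the relic density of the lightest supersymmetric particle (LSP). Choudhury and Datta [1] compared the resulting parameter spaces with the early LHC data. They found viable regions from the Higgs resonance, bulk annihilation and coannihilation. They followed the slepton coannihilation strips up to about 300 GeV, noted that the strips continue, and argued that an $e^+e^-$ collider would be needed to test them.

Direct detection has since closed the Higgs and $Z$ resonances for heavy sfermions [2]. Soft lepton searches have removed the light ends of the selectron and smuon strips [3]. The heavy ends remain open, and their location fixes the energy that a lepton collider needs.

Slepton coannihilation was first computed in [4]. Without large left-right mixing, the most recent analysis finds that the strips end at 420–430 GeV [3]. Large mixing enhances annihilation into Higgs bosons [5], but it also destabilises the vacuum. The idea of limiting the annihilation rate by vacuum stability comes from studies of long-lived staus [5, 6].

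The closest earlier work is by Duan et al. [7]. They scanned one stau generation at $\tan\beta=50$ for three ratios of the soft masses. They found a limit of 1.4 TeV for a long-lived vacuum, or 0.9 TeV when thermal tunnelling is included. Acuña, Stengel and Ullio [8] found about 1 TeV for smuons that also fit the muon $g-2$.

Such scans leave most of the slepton sector untested. It contains two Hermitian mass matrices and a complex trilinear matrix, and up to nine complex scalars can coannihilate. Here we bound the whole sector at once. The limits are numerically above those of [7] and cover a much larger set of models. Our benchmark points show that the stable-vacuum region itself extends beyond 0.9 TeV at large $\tan\beta$. All numbers follow from the formulas below, and no simulation is used.

Section 2 defines the models and derives the limits. Section 3 gives benchmark points, compares with the numerical literature, and discusses the neglected corrections and the collider implications. Section 4 concludes.

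## 2 Neutralino DM in the MSSM with arbitrary slepton soft terms

The LSP $\chi$ is a bino of mass $m$. Squarks, gluinos and the second Higgs doublet are decoupled, so there is no heavy Higgs resonance. We consider two classes of models.

- **The Light Slepton (LS) Model:** winos and higgsinos are also decoupled. This class contains the LLS, LRS and LLRS models of [1].
- **The Light Gaugino and Slepton (LGS) Model:** $M_2$ and $\mu$ are arbitrary complex numbers, provided that winos and higgsinos neither coannihilate nor mix appreciably with the bino.

Let $L$ and $R$ be the doublet and singlet sleptons, with any number of generations. Let $H$ be the Higgs doublet, with $\langle H^0\rangle=w=174$ GeV. We take $\tan\beta\gtrsim5$ and neglect terms of order $\sin^22\beta$. The potential is

$$
\begin{aligned}
V={}&\lambda(|H|^2-w^2)^2+L^\dagger M_L^2L+R^\dagger M_R^2R+(L^\dagger A R\,H+{\rm h.c.})\\
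&+D|H^\dagger L|^2-\gamma|H|^2|L|^2+d|H|^2|R|^2+V_4 ,
\end{aligned}\tag{1}
$$

with $D=g^2/2$, $d=g'^2/2$ and $\gamma=(D+d)/2$. The flavour matrices $M_L^2$, $M_R^2$ and $A$ are arbitrary. For one generation, $A=y_\tau(A_\tau\cos\beta-\mu\sin\beta)$.

When $L$ and $R$ each point along a single flavour direction, the slepton quartic is

$$
V_4=\tfrac{\gamma}{2}|L|^4+d|R|^4+(\hat y^2-d)|L|^2|R|^2,\qquad \hat y\le y .
$$

Here $y$ bounds the largest MSSM lepton Yukawa coupling. At tree level that coupling is about $0.01\tan\beta$. We use $g^2=0.41$, $g'^2=0.13$, $y_t^2=0.72$ and $\lambda=0.13$.

We assume standard freeze-out with the sparticles in chemical and kinetic equilibrium [9]. **Leading order** will mean Born amplitudes at lowest order in $T/m$ and $w/m$. The Boltzmann weights and mixing angles of the sleptons are left arbitrary, because even small mass shifts can be comparable to $T$.

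### 2.1 The mixing invariant :

For unit flavour vectors $u$ and $v$, define

$$
\kappa_0=\max_{u,v}\ \frac{|u^\dagger Av|^2}{u^\dagger M_L^2u+v^\dagger M_R^2v}. \tag{2}
$$

Let $\kappa$ be any number with $\kappa\ge\max(\kappa_0,g^2)$. Since the bino is the LSP, $M_{L,R}^2\ge m^2$ at leading order. For $x,x'\ge1$ one has $(1+x)(1+x')\ge2(x+x')$. Applying this to (2) gives the operator norm bound

$$
\big\|(m^2+M_L^2)^{-1/2}A\,(m^2+M_R^2)^{-1/2}\big\|^2\le\frac{\kappa}{2m^2}. \tag{3}
$$

Each insertion of the Higgs vacuum value in a slepton propagator therefore costs at most $\eta=w\sqrt{\kappa/2}\,/m$. The expansion in $w/m$ is thus uniform in flavour.

At leading order the thermally populated states have $M_{L,R}^2=m^2$. Restricted to these states, (3) gives

$$
\begin{gathered}
0\le K_R\equiv A^\dagger(m^2+M_L^2)^{-1}A\le\kappa,\qquad
0\le K_L\equiv A(m^2+M_R^2)^{-1}A^\dagger\le\kappa,\\
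\|A\|^2\le2\kappa m^2,\qquad \|(m^2+M_L^2)^{-1}Av\|^2\le\frac{\kappa}{2m^2},
\end{gathered}\tag{4}
$$

and the last inequality also holds with $L\leftrightarrow R$. The intermediate sleptons in (4) may have any mass.

### 2.2 The LS Model :

Collect the Boltzmann weights of the slepton mass eigenstates $\phi_i$ in the matrix

$$
\rho=\sum_i e^{-(m_i-m)/T}|i\rangle\langle i|,\qquad 0\le\rho\le1 .
$$

Let $\rho_L$ and $\rho_R$ be its doublet and singlet blocks. Set $\ell={\rm Tr}\rho_L$, $z={\rm Tr}\rho_R$ and $r=\ell+z$. The effective number of degrees of freedom is $2(1+r)$.

A pair at rest annihilates into two light particles with $\sigma v=\sum|{\cal M}|^2/(32\pi m^2)$. The effective cross section [9] is then

$$
\sigma_{\rm eff}v=\frac{S}{64\pi m^2(1+r)^2},\qquad S=S_{\phi\phi^*}+S_{\phi\phi}+2S_{\chi\phi}. \tag{5}
$$

Each term is a Boltzmann-weighted sum of $|{\cal M}|^2$ over initial and final states, including the bino spins. In particular, $S_{\phi\phi^*}=\sum_f{\rm Tr}(\rho{\cal M}_f\rho{\cal M}_f^\dagger)$, where ${\cal M}_f$ is the amplitude as a matrix on the populated states. For Hermitian ${\cal M}_f$, the bound $\rho\le1$ implies

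$$
{\rm Tr}(\rho{\cal M}_f\rho{\cal M}_f)\le{\rm Tr}(\rho{\cal M}_f^2). \tag{6}
$$

This inequality removes all interference between left and right components.

At threshold the exchanged momentum satisfies $t=-m^2$. Longitudinal gauge bosons are counted as components of $H$. The following channels contribute.

- **$\phi\phi^*\to HH^\dagger$.** Add the quartic couplings in (1) to slepton exchange. For the $SU(2)$ singlet final state, the amplitude is $\sqrt2(d-K_R)$ on $R$ and $-(K_L+d)/\sqrt2$ on $L$. For the triplet it is $(D-K_L)\sigma^a/\sqrt2$ on $L$. By (4), (6) and $\kappa\ge2D$, the contribution to $S$ is at most
$$2(\kappa-d)^2z+\left[\tfrac12(\kappa+d)^2+\tfrac32(\kappa-D)^2\right]\ell .$$

- **$\phi\phi^*\to$ transverse gauge bosons.** Only the contact term $\{t^A,t^B\}$ survives, where $t^A=(gT^a,g'Y)$. The two polarisations cancel the identical-particle factor. By (6) the contribution is at most
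$${\rm Tr}\Big(\rho\sum_{A,B}\{t^A,t^B\}^2\Big)=4g'^4z+\tfrac14(3g^4+6g^2g'^2+g'^4)\ell .$$

- **$LR^*\to H^*\to t\bar t,\ t\bar b$, and conjugates.** Each doublet component has $|{\cal M}|^2=3y_t^2|A_{ij}|^2/(4m^2)$. Write $\rho_\nu$ and $\rho_e$ for the two charge blocks of $\rho_L$. The contribution is
$$\frac{3y_t^2}{2m^2}\,{\rm Tr}\big[(\rho_\nu+\rho_e)A\rho_RA^\dagger\big]\le3y_t^2\kappa\,z\ell .$$

- **Bino exchange.** The mass term of the propagator gives the amplitude $2g'^2Y_1Y_2$ per diagram. Hence $LR^*\to l\bar l$ and its conjugate contribute $2g'^4z\ell$. The like-sign processes $RR\to ll$ and $LL\to ll$ have direct and exchange diagrams, and contribute
$$4g'^4(z^2+{\rm Tr}\rho_R^2)+\tfrac14g'^4(\ell^2+{\rm Tr}\rho_L^2)\le4g'^4(z^2+z)+\tfrac14g'^4(\ell^2+\ell).$$

- **$\chi\phi\to l+{}$transverse gauge boson.** The $s$-channel lepton gives $\sum|{\cal M}|^2=2g'^2Y^2\sum_A(t^A)^2$. The contribution is
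$$4g'^4z+\tfrac14g'^2(3g^2+g'^2)\ell .$$

- **$\chi\phi\to lH$.** For an initial $R$ of flavour $v$, the amplitude is $\sqrt2g'Y_L(m^2+M_L^2)^{-1}Av$ times a spinor factor whose summed square is $2m^2$. There are two $SU(2)$ final states. An initial $L$ has one final state, with $Y_R$ in place of $Y_L$. By (4) the contribution is at most
$$2g'^2\kappa z+4g'^2\kappa\ell .$$

The remaining channels are $p$-wave or suppressed by $w/m$ or a small Yukawa coupling. They include $\chi\chi\to l\bar l$, $s$-channel gauge boson exchange and $LR\to ll$.

Adding the six items gives

$$
S\le a_Rz+a_L\ell+p_Rz^2+q\,z\ell+p_L\ell^2, \tag{7}
$$

where

$$
\begin{gathered}
a_R=2\kappa^2+0.211,\qquad a_L=2\kappa^2-0.03\kappa+0.324,\\
p_R=0.068,\qquad p_L=0.004,\qquad q=2.16\kappa+0.034 .
\end{gathered}
$$

Put $p=\max(p_R,p_L)$. Since $q\ge2p$ and $z\ell\le r^2/4$, the quadratic terms are at most $(q/4+p/2)r^2$. Therefore $S\le ar+br^2$, with

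$$
a=2\kappa^2+0.33,\qquad b=0.54\kappa+0.05\qquad\text{(LS)}. \tag{8}
$$

With $\zeta=r/(1+r)$ we have $S/(1+r)^2\le a\zeta-(a-b)\zeta^2\le a^2/[4(a-b)]$. So, for every slepton spectrum and at every temperature,

$$
\sigma_{\rm eff}v\le\frac{a^2}{256\pi(a-b)\,m^2}. \tag{9}
$$

This bound is nearly optimal. Take one generation with $M_L^2=M_R^2=m^2$, $A^2=2\kappa m^2$ and $\rho=1$. Every inequality leading to (7) is then an equality, with $z=1$ and $\ell=2$. This gives

$$
\sigma_{\rm eff}v=\frac{6\kappa^2+4.26\kappa+1.01}{1024\pi m^2}. \tag{10}
$$

### 2.3 The LGS Model :

Only two channels change at leading order.

**Wino exchange in $LL\to ll$.** The amplitude becomes

$$
2\left[\tfrac14g'^2+\xi g^2\,T_1\!\cdot T_2\right](1+\Pi),\qquad |\xi|=\frac{2m|M_2|}{m^2+|M_2|^2}\le1,
$$

where $\Pi$ exchanges the two particles. The squared modulus of the bracket is at most $\gamma^2$ on the $SU(2)$ triplet and $(g'^2+3g^2)^2/16$ on the singlet. If $P_1$ projects on the singlet, then

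$$
{\rm Tr}[(\rho_L\otimes\rho_L)P_1(1+\Pi)]={\rm Tr}\rho_\nu\,{\rm Tr}\rho_e-{\rm Tr}(\rho_\nu\rho_e)\le\ell^2/4 .
$$

The channel therefore contributes at most

$$
4\gamma^2(\ell^2+\ell)+\left[\tfrac1{16}(g'^2+3g^2)^2-\gamma^2\right]\ell^2\le0.171\,\ell^2+0.073\,\ell .
$$

**Higgsino exchange in $\chi\phi\to lH$.** The new amplitude has the same spinor factor as before. Its coefficient has norm at most

$$
\sqrt2g'\,\frac{y|\mu|}{2(m^2+|\mu|^2)}\le\sqrt2g'\,\frac{y}{4m}.
$$

By the triangle inequality the channel contributes at most

$$
4g'^2\left(\sqrt{\kappa/2}+y/2\right)^2z+8g'^2\left(\sqrt{\kappa/2}+y/4\right)^2\ell .
$$

Repeating the last steps of Section 2.2 shows that (9) holds with

$$
a=2\kappa^2+0.39+0.37\,y\sqrt\kappa+0.13\,y^2,\qquad b=0.54\kappa+0.10\qquad\text{(LGS)}. \tag{11}
$$

### 2.4 The vacuum constraints :

We now show that the same invariant controls the vacuum. Choose $u$ and $v$ that attain the maximum in (2). Set $H^0=h$, $\tilde l_L=\varphi u$ and $R=\varphi v$, with the phases chosen to make the trilinear term negative. Then

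$$
V\le\lambda(h^2-w^2)^2+\varphi^2(M_s^2-2\hat Ah+\gamma h^2)+Q\varphi^4, \tag{12}
$$

where

$$
M_s^2=u^\dagger M_L^2u+v^\dagger M_R^2v,\qquad \hat A^2=\kappa_0M_s^2,\qquad Q=y^2+\gamma/2 .
$$

**Stable vacuum.** Define

$$
\kappa_S=\gamma+2\sqrt{\lambda Q}. \tag{13}
$$

Suppose that $\kappa_0>\kappa_S$. Take $h=\hat A/\kappa_S$, which exceeds $w$ at the masses of interest, and $\varphi^2=\sqrt{\lambda/Q}\,(h^2-w^2)$. Then

$$
V\le\varphi^2\left[M_s^2-\hat A^2/\kappa_S-2\sqrt{\lambda Q}\,w^2\right]<0 .
$$

A stable vacuum therefore requires $\kappa_0\le\kappa_S$.

**Long-lived vacuum.** As in [7], we require a bounce action $B\ge400$. The least-action bounce minimises the gradient integral ${\cal T}$ at fixed negative potential integral ${\cal U}$ [10]. Hence any configuration with ${\cal U}<0$ gives $B\le{\cal T}^2/(-4{\cal U})$. It is enough to find one with ${\cal U}+{\cal T}^2/1600<0$.

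Take $h=w+h_0f^2$ and $\varphi=\varphi_0f^3$, with $f=(1+x^2)^{-1}$. The required integrals are

$$
\int d^4x\,f^n=\frac{\pi^2}{(n-1)(n-2)},\qquad \int d^4x\,(\partial f^n)^2=\frac{4n\pi^2}{4n^2-1}.
$$

They give ${\cal T}=\pi^2\left(\tfrac8{15}h_0^2+\tfrac{24}{35}\varphi_0^2\right)$. With $\epsilon=\pi^2/400$ and $s=\varphi_0^2/h_0^2$,

$$
\frac{{\cal U}+{\cal T}^2/1600}{\pi^2}\le\varphi_0^2\left(\frac{M_s^2}{20}-\frac{\hat Ah_0}{21}\right)+c_1h_0^4+c_2h_0^2\varphi_0^2+c_3\varphi_0^4+w\varphi_0^2E, \tag{14}
$$

where

$$
c_1=\frac{\lambda}{42}+\frac{16\epsilon}{225},\qquad c_2=\frac{\gamma}{72}+\frac{32\epsilon}{175},\qquad c_3=\frac{Q}{110}+\frac{144\epsilon}{1225},
$$

$$
E=\frac{\lambda h_0}{5s}+\frac{2\lambda w}{3s}+\frac{\gamma h_0}{21}+\frac{\gamma w}{20}-\frac{\hat A}{10}.
$$

Put $C=c_2+2\sqrt{c_1c_3}$, and choose $s=\sqrt{c_1/c_3}$ and $h_0=\hat A/(42C)$. The terms without $E$ sum to $\varphi_0^2[M_s^2/20-\hat A^2/(1764C)]$. This is negative when $\kappa_0$ exceeds

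$$
\kappa_L=88.2\,\left(c_2+2\sqrt{c_1c_3}\right). \tag{15}
$$

It remains to check that $E<0$. For $y\le1$ one finds $s\ge0.62$, $h_0\le1.63\hat A$ and $h_0/s\le1.75\hat A$. Thus $E\le-0.044\hat A+0.147w$. If $\kappa_0>\kappa_L$, then $\hat A>1.6m$, so $E<0$ for all $m>400$ GeV. A long-lived vacuum therefore requires $\kappa_0\le\kappa_L$.

### 2.5 The mass limits :

The total yield obeys $dY/dx\propto-\sigma_{\rm eff}v\,(Y^2-Y_{\rm eq}^2)$, with $x=m/T$. Replace $\sigma_{\rm eff}v$ by the constant bound (9), and $Y_{\rm eq}$ by the smaller bino-only value. Wherever the two solutions meet, the original one has the larger derivative. The true abundance is therefore at least that of a single Majorana particle with the cross section (9).

Such a particle needs $\sigma v=2.2\times10^{-26}\,{\rm cm^3/s}$ for $\Omega h^2=0.11$, within about 5% from 10 GeV to 10 TeV [11]. For $\Omega h^2\le0.12$ this becomes $\sigma v\ge1.7\times10^{-9}\,{\rm GeV^{-2}}$. Combining this with (9) gives the main result.

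> **At leading order, for arbitrary $M_L^2$, $M_R^2$ and $A$, a thermal bino with $\Omega h^2\le0.12$ obeys**
> $$m\le855\ {\rm GeV}\times\frac{a}{\sqrt{a-b}}. \tag{16}$$
> Here $a$ and $b$ are given by (8) or (11), with $\kappa=\kappa_S$ for a stable vacuum and $\kappa=\kappa_L$ for a long-lived one.

| Vacuum | $y$ | $\kappa$ | LS limit | One generation, Eq. (10) | LGS limit |
|---|---|---|---|---|---|
| Stable | 0.5 | 0.541 | 1.04 | 0.96 | 1.13 |
| Stable | 0.7 | 0.673 | 1.17 | 1.10 | 1.28 |
| Stable | 1.0 | 0.880 | 1.39 | 1.31 | 1.53 |
| Long-lived | 0.5 | 1.498 | 2.08 | 1.95 | 2.14 |
| Long-lived | 0.7 | 1.660 | 2.26 | 2.12 | 2.34 |
| Long-lived | 1.0 | 1.943 | 2.59 | 2.42 | 2.70 |

*Table 1: Upper limits on the bino mass in TeV. Each row also covers all smaller Yukawa couplings.*

The one-generation values lie within about 7% of the LS limits. At fixed $\kappa$, additional generations, flavour violation and CP phases can gain no more than this.

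## 3 Collider Signals and Other Observables

To see how closely physical spectra approach Table 1, we keep the left-right splitting, which (10) ignores. Consider one stau generation in the LS model, with $M_L=M_R=M$. The staus are maximally mixed, with $m_{1,2}^2=M^2\mp wA$, and the sneutrino mass is approximately $M$. At the end of the strip $m_1\to m$.

For the points below, the heavier states have Boltzmann weights of at most 0.1 at freeze-out. We therefore keep only $\tilde\tau_1$, so that $r=1$. Define

$$
k_1=\frac{A^2}{2m^2},\qquad k_2=\frac{A^2}{m^2+m_2^2},\qquad k_\nu=\frac{A^2}{m^2+M^2}.
$$

The amplitudes of Section 2.2, with these masses in the propagators, give

$$
\begin{aligned}
S={}&\tfrac12\left(k_1-\tfrac\gamma2\right)^2+\tfrac12\left(k_2-\tfrac\gamma2\right)^2+\tfrac14\left(k_\nu+\gamma-d\right)^2+\tfrac34y_t^2k_1\\
&+g'^2\,\frac{5k_1^2+5k_2^2+2k_\nu^2}{4k_1}+0.165 .
\end{aligned}\tag{17}
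$$

The first five terms come from $hh$, $Z_LZ_L$, $W_LW_L$, $t\bar t$ and $\chi\tilde\tau_1\to lH$. The constant sums transverse boson pairs (0.065), bino exchange (0.044) and $\chi\tilde\tau_1\to l+{}$gauge boson (0.056).

To leave a margin, we require $\sigma_{\rm eff}v\ge1.9\times10^{-9}\,{\rm GeV^{-2}}$. Any excess can be removed by increasing the mass gap.

| Point | Vacuum | $y$ | $M$ | $A$ | $m\simeq m_1$ | $m_2$ | $S$ | $\sigma_{\rm eff}v$ |
|---|---|---|---|---|---|---|---|---|
| BP1 | Stable | 0.7 | 1070 | 1230 | 965 | 1166 | 1.48 | 1.98 |
| BP2 | Stable | 1.0 | 1290 | 1700 | 1170 | 1400 | 2.15 | 1.95 |
| BP3 | Long-lived | 0.7 | 1850 | 3120 | 1697 | 1991 | 4.52 | 1.95 |

*Table 2: Benchmark points. Masses and $A$ are in GeV, and $\sigma_{\rm eff}v$ is in $10^{-9}\,{\rm GeV^{-2}}$.*

**Stability of BP1 and BP2.** Take $H=(0,h)$, and let $\varphi_L$, $\varphi_R$ and $\varphi_\nu$ be the moduli of the slepton fields. For $\varphi_\nu=0$, the arithmetic-geometric mean inequality gives

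$$
V\ge\varphi_L\varphi_R\,F(h),\qquad F=2M^2-2Ah+\gamma h^2+2\sqrt{QW},\qquad W=\lambda(h^2-w^2)^2 .
$$

The coefficients $\gamma$ and $Q$ here are accurate to 0.1%. Thus $F\ge0$ if $A^2\le\kappa_S[2M^2-(\kappa_S-\gamma)w^2]$. Both points satisfy this with a margin above 0.5%.

A sneutrino field adds at least $\varphi_\nu^2(M^2-\gamma h^2)+\gamma\varphi_\nu^4/2$. This can be negative only for $h>h_1=M/\sqrt\gamma$, where it lowers $W$ by at most $\gamma(h^2-h_1^2)^2/2$. Since $\lambda-\gamma/2=1/16$, the reduced $W$ obeys

$$
\sqrt{W(h)}\ge\sqrt{W(h_1)}+(h^2-h_1^2)/4 .
$$

Hence $F(h)\ge F(h_1)$ whenever $(\gamma+\sqrt Q/2)h_1\ge A$. This holds for both points, so the electroweak vacuum is the global minimum of (1).

**Lifetime of BP3.** We use the fit to numerical bounce solutions in Eq. (14) of [12]. For equal soft masses and effective $\tan\beta=70$, it allows

$$
wA\le(306\ {\rm GeV})\,M-2.27\times10^4\ {\rm GeV}^2,
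$$

after dropping a small positive remainder. BP3 satisfies this condition. At large $M$ the fit corresponds to $\kappa=1.55$, so the analytic bound $\kappa_L=1.66$ is only 7% weaker.

The benchmarks reach 75–85% of the LS limits. BP2 lies 30% above the 0.9 TeV found in [7] at $\tan\beta=50$, and its vacuum is absolutely stable.

**Comparison with numerical results.** For $A=0$, Eq. (7) is exact at leading order with $\kappa=0$ and $\rho=1$. With the same requirement on $\sigma_{\rm eff}v$, three degenerate R-sleptons give an endpoint of 0.45 TeV and one L doublet gives 0.44 TeV. The micrOMEGAs values are 0.43 and 0.42 TeV [3].

For $\tan\beta=40$–$50$, Eq. (17) and the fit of [12] give about 1.55–1.6 TeV, against 1.4 TeV in [7]. Part of this difference may come from the finite mass gaps in that scan. We take 10–15% as the accuracy of our masses relative to full Born-level calculations.

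**Neglected effects.** The following are estimates and are not part of the derivation of (16).

- The expansion parameters are $\eta\simeq0.07$–$0.09$ and $T_f/m\simeq0.04$.
- Running lowers $\lambda$ at large field values. This strengthens the limits, and would lower the benchmark masses by roughly 10%.
- Higgs exchange produces an attractive force [13] of strength $\alpha_h=k_1/(16\pi)$. The unscreened first-order Sommerfeld factor, $1+(\alpha_h+\alpha_{\rm em})\sqrt{\pi m/T_f}$, is 1.2–1.4 for the benchmarks. It would raise their masses by 10–20% and take BP3 to about 2 TeV. The effect can be larger when more states are degenerate. We have not bounded it, so Table 1 is a Born-level result, like the limits of [7].

**Direct detection.** The limits make no use of direct detection, which can only strengthen them. For $A_\tau=0$ the benchmarks have $|\mu|=A/y$, which is 4.5 TeV for BP3 and 1.7–1.8 TeV for BP1 and BP2. At the last two points, higgsino exchange and the LZ limit would then have to be included. Decoupling the higgsinos there requires a large $A_\tau$ and a very heavy second doublet.

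**Colliders.** Coannihilation requires a slepton within a few $T_f$ of the LSP. If that state is a sneutrino, a charged slepton lies below $(m_{\tilde\nu}^2+m_W^2)^{1/2}$. Table 1 therefore also bounds the lightest charged slepton at leading order.

For $y\le0.5$, the pair production threshold lies below about 2.3 TeV if the vacuum is stable and 4.3 TeV if it is long-lived. A 3 TeV lepton collider thus covers the stable case kinematically, but it would miss BP3. At the very end of the stau strip the mass gap falls below $m_\tau$. Without flavour violation the stau is then long-lived [14], and the signal is a pair of heavy charged tracks.

## 4 Conclusions

The slepton coannihilation strips identified in [1] end at a mass that can be bounded without scanning the slepton sector. The invariant (2) limits every amplitude that grows with left-right mixing. The same invariant selects a direction in field space along which the vacuum decays if the mixing is too large.

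The resulting leading-order limit (16) holds for arbitrary slepton masses, flavour mixing and phases. For $\tan\beta\lesssim50$ it is 1.13 TeV with a stable vacuum and 2.14 TeV with a long-lived one. For a tau Yukawa coupling as large as one, these become 1.53 and 2.70 TeV. In the LS model a single generation nearly saturates the cross section bound, and explicit spectra reach 75–85% of the mass limits.

The result does not cover a heavy Higgs resonance or coannihilation with other sparticles. Its largest remaining uncertainty is the Sommerfeld effect.
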